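\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tree}{\mathfrak{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Two-, three- and four-point functions of weighted maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We consider maps of any genus with arbitrary vertex weights and independent exponential edge lengths.
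The joint law of all distances between up to four marked vertices is expressed exactly through the Langevin dynamics of the one-matrix model and a two-parameter extension of it.
For cubic maps this gives closed expressions for the two-point function in every genus, for the planar three-point function with marked vertices of any degree, and for the part of the planar four-point function that is carried by tree metrics.
The probability that four marked vertices of a large cubic planar map span a tree metric is shown to tend to $1/4$.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is known exactly about distances in random maps is contained in a few multi-point functions, which count maps according to the mutual distances of marked vertices.
The two-point function goes back to \cite{AW} and is available for large classes of planar maps \cite{BDG,BG12}.
The three-point function has been computed for planar quadrangulations \cite{BG08} and for general and bipartite planar maps \cite{FG}.
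In higher genus there is a bijective encoding \cite{CMS}, from which the scaling limit of the two-point function of the torus was extracted in \cite{Gui}.

Ambj\o rn and Budd \cite{AB} studied cubic planar maps whose edges have independent exponential lengths.
Their main results \cite[Theorems 2 and 3]{AB} are closed formulas for the two- and three-point functions, obtained as limits of those of general planar maps.
This route is tied to the sphere, to cubic vertices and to at most three points.
It yields the three-point function for marked vertices of degree one or two, and the purely cubic case was left open \cite[Remark 3]{AB}.
The model has since been shown to converge to the Brownian map \cite{CLG}, and for general vertex weights the distances and geodesics to a single root have been analysed by peeling \cite{Budd,BC,Kam}.
We know of no exact result on the six distances between four points, of no three-point function for general vertex weights, and of no closed two-point function valid in all genera.

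Here we remove the restrictions on the genus, on the vertex weights and on the marked degrees, and we pass from three points to four.
The basic result, Theorem \ref{thm:main}, is an exact linear evolution for the measure of the event that the marked vertices are at least at prescribed distances $D_{ij}$.
It applies to any number of points if $D$ is a sum of two tree metrics, and to every $D$ if there are at most four points.
For cubic maps we solve it in three situations: two points in every genus, three points of any degrees on the sphere, and four points on the sphere whose distances are those of a tree.
The last event keeps a probability $1/4$ in the limit of large maps.
For the rest of the four-point function our formula is exact, but it is not a closed form.

Several of the ideas have a history.
That geodesic distance plays the role of the time of stochastic quantization was observed in non-critical string field theory \cite{IK,JR}, see also \cite{Wat,ALWWZ}.
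The simplest case of Theorem \ref{thm:main} is an exact version of this observation, and in the planar cubic case it reduces to \cite[Proposition 1]{AB}.
The free fermions behind the cubic Langevin equation are those of Marinari and Parisi \cite{MP}.
The description of three distances by a tripod is used in \cite{BG08}, the shape of geodesic triangles is studied in \cite{BG09}, and the description of four distances by a rectangle is the tight span of \cite{Dress}.
Our two-parameter evolution resembles the twisted sheets of Norris \cite{Norris}.

Section \ref{sec:rwm} fixes the model and Section \ref{sec:diff} proves the evolution formula.
Sections \ref{sec:two}, \ref{sec:three} and \ref{sec:four} apply it to two, three and four points, each time first for general weights and then for cubic maps.
Large maps are the subject of Section \ref{sec:large}.

\section{Random weighted maps}\label{sec:rwm}

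Maps are connected and drawn on closed oriented surfaces, and may have loops and multiple edges.
Fix $n\geq 2$ and positive integers $\bk=(k_1,\ldots,k_n)$.
A map $\mathfrak m$ of genus $h$, with $F$ faces and distinct marked vertices $v_1,\ldots,v_n$ of degrees $k_1,\ldots,k_n$, receives the weight
\begin{equation}
\frac{g^F\hbar^{2h}}{|\mathrm{Aut}(\mathfrak m)|}\prod_{v\text{ unmarked}}q_{\deg v},
\end{equation}
where automorphisms fix the marked vertices.
Its edges are given independent exponential lengths of mean one.
We write $\nu^{\bk}$ for the resulting measure and $d_{ij}$ for the length of a shortest path from $v_i$ to $v_j$.

All quantities are formal power series in the $q_j$.
A monomial in the $q_j$ selects finitely many maps, so its coefficient is a polynomial in $g$ and $\hbar^2$.
The \emph{planar case} is $\hbar=0$.
The \emph{cubic case} is $q_j=\delta_{j,3}$, where we obtain power series in $g$ and $\hbar$.
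The planar cubic case is the model of \cite{AB}.

\subsection{Multi-point functions}
For a pseudometric $D$ on $\{1,\ldots,n\}$ let
\begin{equation}
\Phi^{\bk}(D):=\nu^{\bk}\big(d_{ij}\geq D_{ij}\text{ for all }i<j\big).
\end{equation}
These values determine the joint law of the $d_{ij}$.
Indeed, the events $\{d\geq D\}$ are stable under intersection, because the maximum of two pseudometrics is a pseudometric, and $\{d_{ij}>c\}$ is the union of those with rational $D$ and $D_{ij}>c$.

The two-point function is $G^{\bk}(T):=-\partial_T\Phi^{\bk}(T)$.
For three points we use the coordinates
\begin{equation}
D_{12}=S+T,\qquad D_{23}=T+U,\qquad D_{31}=U+S,
\end{equation}
and $\bar G^{\bk}(S,T,U)\,\rmd S\,\rmd T\,\rmd U$ denotes the law of the three distances in these coordinates.
It may contain delta functions.

\subsection{Notation for cubic maps}
Let $\alpha=\frac12-2g-\cdots$ be the solution of $\alpha^3-\alpha/4+g=0$, and put
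\begin{equation}
R:=\frac{g}{2\alpha}=\frac18-\frac{\alpha^2}{2},\quad \Sigma:=\sqrt{\alpha^2-R},\quad
\cC(T):=\Sigma\cosh\Sigma T+\alpha\sinh\Sigma T,\quad \theta(T):=\frac{\sinh\Sigma T}{\cC(T)}.
\end{equation}
Here $\alpha$, $\Sigma$ and $\cC$ agree with \cite{AB}.
One checks that $\partial_g\alpha=-1/(2\Sigma^2)$ and
\begin{equation}\label{eq:theta}
\theta'=1-2\alpha\theta+R\theta^2,\qquad \frac{\cC'}{\cC}=\alpha-R\theta,\qquad 1-R\,\theta(S)\theta(T)=\frac{\Sigma\,\cC(S+T)}{\cC(S)\cC(T)}.
\end{equation}

\section{Weighted maps from a matrix diffusion}\label{sec:diff}

\subsection{Matrices indexed by a metric space}
Let $M$ be a Hermitian $N\times N$ matrix, with coordinates $M^a$ that are orthonormal for $\tr(MM')$.
Lower indices $a,b,c$ denote partial derivatives, and repeated indices are summed.
We set $g=\hbar N$. This loses no information, since a polynomial in $g$ and $\hbar$ is determined by these values.
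Define
\[
Q(x):=\sum_{j\geq1}\frac{q_j}{j}x^j,\qquad V(x):=\frac{x^2}{2}-Q(x),\qquad \cQ:=\tr Q(M),\qquad \cV:=\tr V(M).
\]
For a polynomial $X$ in $M$, let $\ev{X}$ be its normalized expectation for the weight $e^{-\cV/\hbar}$, expanded in the $q_j$.
The Langevin generator and its integration by parts formula are
\begin{equation}\label{eq:ibp}
\cL X:=\hbar X_{aa}-\cV_aX_a,\qquad \ev{X\,\cL Y}=-\hbar\ev{X_aY_a}.
\end{equation}

By Wick's theorem, $\ev{M^{a_1}\cdots M^{a_l}}=\sum_\Gamma c_\Gamma^{a_1\cdots a_l}$.
The sum is over graphs $\Gamma$ with $l$ labelled univalent vertices, called \emph{legs}, such that every component contains a leg.
The weight $c_\Gamma$ has a factor $\hbar\delta^{ab}$ for each edge and $\hbar^{-1}\nabla^j\cQ(0)$ for each inner vertex of degree $j$, and is divided by the number of automorphisms.
Give the edges of $\Gamma$ independent exponential lengths, and let $P_\Gamma(D)$ be the probability that any two legs $i,j$ are at distance at least $D_{ij}$.
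For points $p_1,\ldots,p_l$ of a metric space $(\Omega,D)$ we \emph{define}
\begin{equation}\label{eq:field}
\ev{M^{a_1}(p_1)\cdots M^{a_l}(p_l)}:=\sum_\Gamma c_\Gamma^{a_1\cdots a_l}\,P_\Gamma\big((D(p_i,p_j))_{i<j}\big).
\end{equation}
If all the points coincide, this is the ordinary expectation.

A \emph{functional} on $\Omega$ is a power series in the $q_j$ whose coefficients are finite sums of integrals of the monomials in \eqref{eq:field} against finite measures in $(p_1,\ldots,p_l)$, with scalar coefficients.
We extend \eqref{eq:field} linearly to functionals.
We write $X(p)$ for a polynomial $X$ evaluated at $M(p)$, and set
\[
O_k:=\tfrac1k\big(\tr M^k-\langle\tr M^k\rangle\big).
\]

\begin{lemma}\label{lem:cumulant}
If $D_{ij}=D(p_i,p_j)$, then $\hbar^{n-2}\Phi^{\bk}(D)$ is the joint cumulant of $O_{k_1}(p_1),\ldots,O_{k_n}(p_n)$.
\end{lemma}
\begin{proof}
Merge the $k_i$ legs at $p_i$ into a vertex $v_i$.
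A path between two of the $v_i$ breaks up into paths between legs.
By the triangle inequality, the constraints on the legs are therefore equivalent to $d_{ij}\geq D_{ij}$ for all $i,j$.
Their probability factorizes over the components of the merged graph, so the cumulant selects the connected graphs.
The usual expansion in ribbon graphs \cite{BIZ} gives a map the factor $\hbar^{n+F-2+2h}N^F=\hbar^{n-2}g^F\hbar^{2h}$, times its vertex weights and $1/|\mathrm{Aut}|$.
\end{proof}

\subsection{The evolution formula}
Call a finite metric tree $\tree\subset\Omega$ \emph{gated} if for every $p\in\Omega$ there is a $p'\in\tree$ with $D(p,y)=D(p,p')+D(p',y)$ for all $y\in\tree$.
A single point is always gated.
If $c:[0,\ell]\to\tree$ is a geodesic in a gated tree, then $D(c(s),p)$ has the form $\text{const}+|s-s_0|$. Hence
\begin{equation}\label{eq:gate}
D(c(s),p)=\max\big\{D(c(0),p)-s,\;D(c(\ell),p)-(\ell-s)\big\}.
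\end{equation}
Regarding the Hessian $\cQ''=(\cQ_{ab})$ as an operator, we attach to this geodesic the functional
\begin{equation}\label{eq:J}
J(c(0),c(\ell)):=e^{-\ell}\sum_{m\geq0}\int_{0<s_1<\cdots<s_m<\ell}\cQ''(c(s_1))\cdots\cQ''(c(s_m))\,\rmd s_1\cdots\rmd s_m.
\end{equation}

\begin{lemma}\label{lem:deriv}
The function $P_\Gamma$ is continuously differentiable on the orthant $\{D_{ij}\geq0\}$, with bounded derivatives.
Let $\partial_{ij}=\partial/\partial D_{ij}$ act on \eqref{eq:field} through $P_\Gamma$.
\begin{enumerate}
\item[(a)] The operator $\sum_{j\neq i}\partial_{ij}$ replaces $M^{a_i}(p_i)$ by $-\cV_{a_i}(p_i)$.
\item[(b)] If $p_i$ and $p_j$ lie in a gated tree, then $-\partial_{ij}$ replaces $M^{a_i}(p_i)M^{a_j}(p_j)$ by $\hbar J^{a_ia_j}(p_i,p_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The constraints say that every simple path $\gamma$ between two legs $i,j$ has length $L(\gamma)\geq D_{ij}$.
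For the moment, give each path its own threshold.
The derivative in the threshold $\ell$ of $\gamma$ is minus the density of $L(\gamma)$ at $\ell$, times the conditional probability of the other constraints given $L(\gamma)=\ell$.
The density is a gamma density, so it is continuous and at most $1$.
Every other path between legs has an edge outside $\gamma$, so its conditional length has no atoms.
The conditional probability is therefore continuous in all thresholds, which proves the first claim.

(a) Let $D+t\delta_i$ be obtained by adding $t$ to $D_{ij}$ for all $j\neq i$.
If $i$ is adjacent to another leg, then $P_\Gamma(D+t\delta_i)=e^{-t}P_\Gamma(D)$.
Otherwise its edge ends at an inner vertex $u$.
Let $P'$ be the probability of the constraints when this edge is deleted and $u$ takes the role of $i$.
It is continuous, and
\[
P_\Gamma(D+t\delta_i)=\int_{-t}^\infty e^{-s-t}P'(D-s\delta_i)\,\rmd s .
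\]
The derivative at $t=0$ is thus $-P_\Gamma(D)+P'(D)$.
As in Lemma \ref{lem:cumulant}, $P'(D)$ does not change if $u$ is split into legs placed at $p_i$.
In the sum over $\Gamma$, the terms $-P_\Gamma$ give $-M^{a_i}(p_i)$.
The terms $P'$ give $\cQ_{a_i}(p_i)$, since singling out a half-edge of an inner vertex differentiates $\cQ$.

(b) By the first paragraph, $-\partial_{ij}P_\Gamma$ is a sum over the simple paths $\gamma$ from $i$ to $j$, with length fixed to $\ell=D_{ij}$.
Let the inner vertices $u_1,\ldots,u_m$ of $\gamma$ be at positions $s_1<\cdots<s_m$ along it.
The edges of $\gamma$ then contribute $e^{-\ell}\rmd s_1\cdots\rmd s_m$.
Delete these edges and the legs $i,j$, and split each $u_r$ into legs placed at $c(s_r)$, where $c$ is the geodesic from $p_i$ to $p_j$.
Call the result $\Gamma'$.

We claim that the constraints of $\Gamma$ hold if and only if those of $\Gamma'$ do.
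Suppose they hold in $\Gamma$.
Then $\gamma$ is a shortest path, so $d(u_r,u_{r'})=|s_r-s_{r'}|$.
For any other leg $k$, the triangle inequality and \eqref{eq:gate} give
\begin{equation}\label{eq:rigid}
d(u_r,k)\geq\max\{D_{ik}-s_r,\;D_{jk}-(\ell-s_r)\}=D(c(s_r),p_k).
\end{equation}
Distances in $\Gamma'$ can only be larger, so its constraints hold.
Conversely, a path between legs of $\Gamma$ consists of edges of $\gamma$ and of paths between legs of $\Gamma'$.
If the constraints of $\Gamma'$ hold, each piece is at least as long as the distance in $\Omega$ between the positions of its ends, and the triangle inequality proves the claim.

Singling out an ordered pair of half-edges at each $u_r$ produces the factors $\cQ''(c(s_r))$.
The $m+1$ edges and $m$ inner vertices of $\gamma$ leave one factor $\hbar$.
Summing over $\Gamma'$ gives (b).
\end{proof}

Define a linear operator $\cK$ on the functionals on a tree $\tree$ by
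\begin{equation}\label{eq:K}
\cK\prod_{i}M^{a_i}(p_i):=-\sum_i\cV_{a_i}(p_i)\prod_{l\neq i}M^{a_l}(p_l)+\hbar\sum_{i\neq j}J^{a_ia_j}(p_i,p_j)\prod_{l\neq i,j}M^{a_l}(p_l),
\end{equation}
where the second sum is over ordered pairs.
Informally, every $M(p)$ follows the Langevin equation, and the noises at $p$ and $p'$ have correlation $J(p,p')$.
If $\tree$ is a point, then $\cK=\cL$.
The part of $\cK$ of order zero in the $q_j$ does not raise the degree.
Up to any given monomial in the $q_j$, the iterates $\cK^mX$ therefore have bounded degree, and on such functionals $\cK$ is bounded in total variation norm.
So the series $e^{t\cK}X$ converges coefficient by coefficient.

\begin{theorem}\label{thm:main}
Let $\tree$ be a gated tree in a metric space $\Omega$.
Give $\Omega\times\R_+$ the metric $D(p,p')+|t-t'|$ and identify $\Omega$ with $\Omega\times\{0\}$.
Let $Y$ be a functional on $\Omega$, let $X$ be a functional on $\tree$, and let $X^{[t]}$ be its copy on $\tree\times\{t\}$.
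Then, for all vertex weights and in every genus,
\begin{equation}\label{eq:main}
\big\langle X^{[t]}\,Y\big\rangle=\big\langle (e^{t\cK}X)\,Y\big\rangle.
\end{equation}
\end{theorem}
\begin{proof}
Let $X$ and $Y$ be monomials, and let $I$ be the set of legs of $X$.
The only distances that depend on $t$ are those between a leg in $I$ and a leg outside $I$, and they grow at unit rate. Hence
\[
\partial_t=\sum_{i\in I}\sum_{j\neq i}\partial_{ij}-\sum_{i,j\in I,\;i\neq j}\partial_{ij}.
\]
The tree $\tree\times\{t\}$ is gated in $\Omega\times\R_+$, so Lemma \ref{lem:deriv} gives $\partial_t\langle X^{[t]}Y\rangle=\langle(\cK X)^{[t]}Y\rangle$.
The derivatives of $P_\Gamma$ are bounded, so this extends to all functionals.
The $m$-th derivative is then $\langle(\cK^mX)^{[t]}Y\rangle$.
Each of its coefficients grows at most exponentially in $m$, uniformly in $t$, and Taylor's formula gives \eqref{eq:main}.
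\end{proof}

When $\tree$ is a point, the theorem says that a polynomial sitting at the tip of a pendant segment of length $t$ may be moved to its base at the cost of applying $e^{t\cL}$.
Any correlation function on a tree is thus reduced to an ordinary matrix integral by pruning.
For instance, for points $s_1\leq\cdots\leq s_l$ of a line,
\begin{equation}\label{eq:line}
\ev{X_1(s_1)\cdots X_l(s_l)}=\big\langle X_1\,e^{(s_2-s_1)\cL}\big(X_2\cdots e^{(s_l-s_{l-1})\cL}X_l\big)\big\rangle.
\end{equation}
On a product $\tree\times\tree'$ one first prunes $\tree'$ using $\cK$, and then $\tree$ using $\cL$.
With Lemma \ref{lem:cumulant}, this computes $\Phi^{\bk}(D)$ for every $n$ whenever $D$ is a sum of two tree metrics.
From now on we write
\[
O_k^T:=e^{T\cL}O_k .
\]

\subsection{Planar limit}
Consider the expectation \eqref{eq:field} of a product of normalized traces $\hbar\tr(M(p_1)\cdots M(p_l))$.
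By the count in Lemma \ref{lem:cumulant} it is a series in $\hbar^2$ at fixed $g$, and at $\hbar=0$ it factorizes into the expectations of the traces.
Let $m_k:=\hbar\tr M^k$ and define a linear form $\rho$ by $\rho(x^k):=\ev{m_k}|_{\hbar=0}$.
Then $W(z):=\rho(1/(z-x))$ is the usual disk function.
With the notation $\varphi[x,y]:=(\varphi(x)-\varphi(y))/(x-y)$, put
\begin{equation}\label{eq:A}
A\varphi(x):=\frac{\rmd}{\rmd x}\Big(-V'(x)\varphi(x)+2\rho_y\big(\varphi[x,y]\big)\Big).
\end{equation}

\begin{lemma}\label{lem:planar}
Let $X=P/\hbar$, where $P$ is a polynomial in $\hbar^2$ and the $m_k$ at each order in the $q_j$.
Then $\nabla X=\psi(M)$ with $\psi(x)=\sum_{k\geq1}kx^{k-1}\partial P/\partial m_k$.
Let $\psi_X$ be the value of $\psi$ at $\hbar=0$ and $m_k=\rho(x^k)$.
Then $\cL X$ has the same form and $\psi_{\cL X}=A\psi_X$.
In particular, $X=O_k^T$ has $\psi_X=e^{TA}x^{k-1}$.
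\end{lemma}
\begin{proof}
The chain rule gives the gradient, and also
\[
\cL P=\sum_{k\geq1}(\cL m_k)\frac{\partial P}{\partial m_k}+\hbar^2\sum_{k,l\geq1}kl\,m_{k+l-2}\frac{\partial^2P}{\partial m_k\partial m_l},
\]
where
\[
\cL m_k=k\Big(-m_k+\sum_jq_jm_{k+j-2}+\sum_{i+j=k-2}m_im_j\Big).
\]
Since $\ev{\cL m_k}=0$, the last polynomial vanishes at $m_j=\rho(x^j)$.
Only the terms in which $\cL m_k$ is differentiated can therefore contribute to $\psi_{\cL X}$.
They give $\sum_k A(kx^{k-1})\,\partial P/\partial m_k=A\psi_X$.
\end{proof}

\section{Two-point function}\label{sec:two}

Theorem \ref{thm:main} gives $\Phi^{\bk}(T)=\langle O_{k_1}^TO_{k_2}\rangle$. By \eqref{eq:ibp} and Lemma \ref{lem:planar},
\begin{equation}
G^{\bk}(T)=\hbar\,\langle\nabla O_{k_1}^T\cdot\nabla O_{k_2}\rangle,\qquad G^{\bk}(T)\big|_{\hbar=0}=\rho\big(x^{k_2-1}e^{TA}x^{k_1-1}\big).
\end{equation}
The planar formula is a form of the known peeling description \cite{AB,Budd,BC}.
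For cubic maps the first formula can be evaluated in all genera at once.

Let $\ba(g)=\frac12+\cdots$ and $\bR(g)=g+\cdots$ be the power series in $g$ and $\hbar$ determined by the string equations
\begin{equation}\label{eq:string}
\bR(g)\big(\ba(g+\tfrac\hbar2)+\ba(g-\tfrac\hbar2)\big)=g,\qquad \ba(g)^2+\bR(g+\tfrac\hbar2)+\bR(g-\tfrac\hbar2)=\tfrac14 .
\end{equation}
At $\hbar=0$ they reduce to $\alpha$ and $R$.
Put $\alpha_j^\pm:=\ba(g\pm(j+\frac12)\hbar)$, and let $H^\pm$ be the tridiagonal matrices, indexed by $j\geq0$, with entries
\begin{equation}
H^\pm_{j,j}=(j+1)\alpha_j^\pm+\sum_{i=0}^{j-1}\alpha_i^\pm,\qquad H^\pm_{j,j-1}=-j,\qquad H^\pm_{j-1,j}=-j\,\bR(g\pm j\hbar).
\end{equation}
Since $\bR$ has no constant term, $(e^{-TH^\pm})_{0,0}$ is a well-defined power series in $g$ and $\hbar$.

\begin{theorem}\label{thm:two}
The two-point functions of weighted cubic maps of all genera are
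\begin{align}
G^{(1,1)}(T)&=-\bR(g)\,\partial_T\Big[(e^{-TH^+})_{0,0}\,(e^{-TH^-})_{0,0}\Big],\label{eq:two}\\
G^{(2,2)}(T)&=\tfrac14(1+\partial_T)^2G^{(1,1)}(T),\qquad G^{(3,3)}(T)=\tfrac19(2+\partial_T)^2G^{(2,2)}(T).\label{eq:twodeg}
\end{align}
For each $h$, the genus $h$ part of $\cC(T)^2\,\Phi^{(1,1)}(T)$ is a polynomial in $T$, $e^{\pm2\Sigma T}$ and $\theta(T)$, with coefficients rational in $\alpha$ and $\Sigma$.
\end{theorem}
\begin{proof}
Keep $q=q_3$ as a formal variable.
On symmetric polynomials in the eigenvalues $x_1,\ldots,x_N$ one has
\[
\cL=\sum_i\big(\hbar\partial_i^2-V'(x_i)\partial_i\big)+2\hbar\sum_{i\neq j}\frac{1}{x_i-x_j}\partial_i .
\]
The Vandermonde determinant $\Delta$ is harmonic, and $V'[x,y]=1-q(x+y)$. It follows that
\begin{equation}\label{eq:fermion}
\Delta\,\cL X=\Big(\hat\Lambda+\tbinom N2\Big)(\Delta X),\qquad \Lambda:=\hbar\partial_x^2-V'(x)\partial_x-q(N-1)x .
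\end{equation}
Here a hat denotes the sum of the copies of a one-variable operator acting on $x_1,\ldots,x_N$.

Let $\pi_l$ be the monic orthogonal polynomials for the formal weight $e^{-V/\hbar}$, with recurrence $x\pi_l=\pi_{l+1}+S_l\pi_l+R_l\pi_{l-1}$ and $R_0=0$.
We write operators as matrices in this basis.
Up to a constant, $\Delta=\pi_0\wedge\cdots\wedge\pi_{N-1}$.
The recurrence gives $\Delta O_1=\hat E\Delta$, where $E$ sends $\pi_{N-1}$ to $\pi_N$ and all other $\pi_l$ to zero.
The operator $\hat\Lambda+\binom N2$ annihilates $\Delta$, because $\cL1=0$.
Hence $\Delta O_1^T=\hat E_T\Delta$ with $E_T=e^{T\Lambda}Ee^{-T\Lambda}$.
Distinct wedge products of the $\pi_l$ are orthogonal, and the squared norm of $\hat E\Delta$ is $R_N$ times that of $\Delta$.
Weyl's integration formula now gives
\begin{equation}\label{eq:ph}
\Phi^{(1,1)}(T)=R_N\,(e^{T\Lambda})_{N,N}\,(e^{-T\Lambda})_{N-1,N-1}.
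\end{equation}

The operator $\Lambda$ is symmetric for the weight $e^{-V/\hbar}$, and
\[
\Lambda x^l=q(l+1-N)x^{l+1}-lx^l+\hbar l(l-1)x^{l-2}.
\]
It is therefore tridiagonal.
Put $a_l:=\frac12-qS_l$.
Comparing the two leading coefficients by means of $\pi_l=x^l-(S_0+\cdots+S_{l-1})x^{l-1}+\cdots$, and using symmetry for the third entry, we find
\[
\Lambda\pi_l=q(l+1-N)\pi_{l+1}+\Big(\frac{1-N}{2}-\sum_{i<l}a_i-(l+1-N)a_l\Big)\pi_l+q(l-N)R_l\pi_{l-1}.
\]
So $\Lambda$ splits into the two blocks $l\geq N$ and $l<N$.

Integrating $V'\pi_l^2$ and $V'\pi_l\pi_{l-1}$ by parts gives
\[
a_l^2+q^2(R_l+R_{l+1})=\tfrac14,\qquad R_l(a_l+a_{l-1})=\hbar l.
\]
These equations determine $a_l$ and $q^2R_l$ as series in $q^2\hbar$.
We may therefore put $q=1$, and comparison with \eqref{eq:string} shows that $a_l=\ba((l+\frac12)\hbar)$ and $R_l=\bR(l\hbar)$.
Let $\kappa=\frac{1-N}{2}-\sum_{i<N}a_i$.
With $l=N+j$, the upper block of $\Lambda$ is $\kappa-H^+$.
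With $l=N-1-j$, the lower block is $\kappa+H^-$ restricted to $j<N$.
This restriction does not affect $(e^{-TH^-})_{0,0}$, because $H^-_{N-1,N}=-N\bR(0)=0$.
The constant $\kappa$ cancels in \eqref{eq:ph}, which proves \eqref{eq:two} at $g=\hbar N$ for all $N$, and hence in general.
Equation \eqref{eq:twodeg} follows from $O_2=\frac12(1+\cL)O_1$ and $O_3=\frac13(2+\cL)O_2$.

For the last claim, expand \eqref{eq:string} in $\hbar$.
Each order is a linear system with determinant $\pm4\Sigma^2$, so all coefficients of $\ba$ and $\bR$ are rational in $\alpha$.
Represent a vector $(f_j)$ by $\sum_jf_j\zeta^j$, and put $K_0=2\zeta\partial_\zeta+1$, $K_+=\zeta^2\partial_\zeta+\zeta$ and $K_-=\partial_\zeta$.
Every order in $\hbar$ of $H^\pm$ is a polynomial in these three operators, and the order zero is $H^0=\alpha K_0-K_+-RK_-$.
By \eqref{eq:theta},
\begin{equation}\label{eq:meixner}
e^{-TH^0}1=\frac{\Sigma}{\cC(T)\,(1-\zeta\theta(T))}.
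\end{equation}
The commutator with $H^0$ preserves the span of $K_0,K_+,K_-$ and has eigenvalues $0,\pm2\Sigma$ there.
By Duhamel's formula, each order of $e^{-TH^\pm}e^{TH^0}$ is thus a polynomial in $K_0$, $K_\pm$, $T$ and $e^{\pm2\Sigma T}$.
Applying it to \eqref{eq:meixner} and putting $\zeta=0$ proves the claim.
\end{proof}

In genus zero, \eqref{eq:meixner} gives $\Phi^{(1,1)}=R\Sigma^2/\cC^2=-\partial_T^2\log\cC$, which is \cite[Theorem 2]{AB}.
The first toroidal term is
\[
[g\hbar^2]\,G^{(1,1)}(T)=(36T-73)e^{-T}+(48T+64)e^{-2T}+9e^{-3T}.
\]
It gives $[g\hbar^2]\,G^{(3,3)}=e^{-3T}$.
This is as it should be, since the only contributing map consists of three parallel edges and has three automorphisms.

\section{Three-point function}\label{sec:three}

\subsection{General expression}
Below, ``cyclic'' stands for the two terms obtained by permuting the three marked vertices cyclically.

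\begin{theorem}\label{thm:three}
Let $X=O_{k_1}^S$, $Y=O_{k_2}^T$ and $Z=O_{k_3}^U$. For all vertex weights and in every genus,
\begin{equation}\label{eq:three}
\bar G^{\bk}(S,T,U)=2\hbar^2\ev{X_{ab}Y_{bc}Z_{ca}}+\hbar\ev{\cQ_{abc}X_aY_bZ_c}+\big(\hbar\,\delta(S)\ev{X_{ab}Y_aZ_b}+\text{cyclic}\big).
\end{equation}
In the planar case, with $\psi_1=e^{SA}x^{k_1-1}$, $\psi_2=e^{TA}x^{k_2-1}$ and $\psi_3=e^{UA}x^{k_3-1}$, this becomes
\begin{equation}\label{eq:threeplanar}
\bar G^{\bk}(S,T,U)=2\rho_x\rho_y\Big(\prod_{i=1}^3\psi_i[x,y]\Big)+\rho\big(Q'''\psi_1\psi_2\psi_3\big)+\big(\delta(S)\,\rho(\psi_1'\psi_2\psi_3)+\text{cyclic}\big).
\end{equation}
\end{theorem}
\begin{proof}
Pruning a tripod gives $\Phi=\hbar^{-1}\ev{XYZ}$ for $S,T,U\geq0$.
By \eqref{eq:ibp}, any three polynomials satisfy
\begin{equation}\label{eq:triple}
\tfrac12\ev{B\,B'\,\cL B''-(\cL B)B'B''-B(\cL B')B''}=\hbar\ev{B_cB'_cB''}.
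\end{equation}
Differentiating $\partial_SX=\cL X$, as in the calculus of \cite{BE}, gives
\[
\partial_SX_a=\cL X_a-\cV_{ac}X_c,\qquad \partial_SX_{ab}=\cL X_{ab}-\cV_{ac}X_{cb}-\cV_{bc}X_{ac}+\cQ_{abc}X_c,
\]
and likewise for $Y$ and $Z$.
Now apply $-\partial_{12}=\frac12(\partial_U-\partial_S-\partial_T)$ and its two analogues in turn, using \eqref{eq:triple} each time.
The terms containing $\cV_{ab}$ cancel in pairs, and we get
\begin{align}
-\partial_{12}\Phi&=\ev{X_aY_aZ},\nonumber\\
\partial_{31}\partial_{12}\Phi&=\hbar\ev{X_{ab}Y_aZ_b},\label{eq:second}\\
-\partial_{23}\partial_{31}\partial_{12}\Phi&=\hbar^2\ev{X_{ab}Y_{ac}Z_{bc}}+\tfrac{\hbar}{2}\ev{\cQ_{abc}X_cY_aZ_b}.\nonumber
\end{align}
The last line is the density of the three distances where $S,T,U>0$.
The change of variables to $(S,T,U)$ multiplies it by $2$.

It remains to find the mass on the boundary.
Two of $S,T,U$ cannot vanish together, since distances are positive.
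For $D$ in the interior, \eqref{eq:second} is the density of $(d_{12},d_{31})$ on the event $d_{23}\geq D_{23}$.
This event consists of the interior part $d_{23}<d_{12}+d_{31}$ and of the face $S=0$.
Subtracting the integral of the interior density leaves the value of \eqref{eq:second} at $S=0$.
This proves \eqref{eq:three}.

For the planar case use Lemma \ref{lem:planar}.
The gradients of $X,Y,Z$ are functions of $M$ and commute with each other.
The second and third terms of \eqref{eq:three} therefore become those of \eqref{eq:threeplanar}.
The Hessian of $X=P/\hbar$ has two parts.
In an eigenbasis of $M$, the first multiplies the matrix entry $(i,j)$ by $\psi[x_i,x_j]$.
The second is
\[
\hbar\sum_{k,l}kl\,\frac{\partial^2P}{\partial m_k\partial m_l}\,M^{k-1}\tr(M^{l-1}\,\cdot\,).
\]
In $\hbar^2X_{ab}Y_{bc}Z_{ca}$, the three first parts give $\hbar^2$ times a double sum over eigenvalues, which factorizes into $\rho_x\rho_y$ at $\hbar=0$.
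A term with $r\geq1$ second parts contains $r$ traces and the factor $\hbar^{2+r}$, so it vanishes at $\hbar=0$.
\end{proof}

\subsection{Cubic maps}
Define
\begin{align}
\hat z(T)&:=\tfrac12-\alpha+\frac1{\theta(T)}+R\,\theta(T)=\alpha+\tfrac12+\frac{\Sigma^2}{\cC(T)\sinh\Sigma T},\label{eq:zhat}\\
w(S,T,U)&:=\frac{R}{\Sigma}\,\frac{\sinh\Sigma S\,\sinh\Sigma T\,\sinh\Sigma U\;(\cC'+\alpha\cC)(S+T+U)}{\cC(S+T)\,\cC(T+U)\,\cC(U+S)}.\label{eq:w}
\end{align}
The function $\hat z$ is the characteristic curve of \cite[Section 7]{AB}.
Since $1/\hat z(\tau)=\tau+O(\tau^2)$, the identity
\begin{equation}\label{eq:Dk}
\sum_{k\geq1}\cD_k(\lambda)\,\hat z(\tau)^{-k}=\frac{e^{\lambda\tau}-1}{\lambda}
\end{equation}
of power series in $\tau$ defines polynomials $\cD_k$.
The first are $\cD_1=1$, $\cD_2=\frac12(1+\lambda)$ and $\cD_3=\frac16(1+\lambda)(2+\lambda)$. We put $\cD_0=0$.

\begin{theorem}\label{thm:cubicthree}
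For cubic planar maps with marked vertices of arbitrary degrees,
\begin{align}
\bar G^{\bk}(S,T,U)={}&\cD_{k_1}(\partial_S)\cD_{k_2}(\partial_T)\cD_{k_3}(\partial_U)\,\partial_S\partial_T\partial_U\,(2w+2w^2)\nonumber\\
&+\Big((k_1-1)\,\delta(S)\,\cD_{k_1-1}(\partial_S)\cD_{k_2}(\partial_T)\cD_{k_3}(\partial_U)\,\partial_S\partial_T\partial_U\,w+\text{cyclic}\Big).
\end{align}
\end{theorem}
\begin{proof}
The disk function of cubic maps is (see \cite{BIPZ}, and \cite[Section 7]{AB} for this normalization)
\[
W(z)=\tfrac12\Big(z-z^2+(z-\alpha-\tfrac12)\sqrt{(z+\alpha-\tfrac12)^2-4R}\Big).
\]
At $z=\hat z(T)$ the square root equals $1/\theta-R\theta$. With \eqref{eq:theta} this gives
\begin{equation}\label{eq:Wtheta}
W(\hat z)=g\theta-R^2\theta^2,\qquad \hat z'=V'(\hat z)-2W(\hat z).
\end{equation}
From \eqref{eq:A} and $V'[z,x]=1-z-x$ we get
\[
A\,\frac1{z-x}=\big(V'(z)-2W(z)\big)\,\partial_z\frac1{z-x}-1 .
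\]
Let $r_T(x):=1/(\hat z(T)-x)$, which is a power series in $x$ and $g$.
Then $\partial_Tr_T=Ar_T+1$ and $r_0=0$. Therefore
\begin{equation}\label{eq:r}
\varphi_T:=e^{TA}1=\partial_Tr_T,\qquad e^{tA}r_T=r_{T+t}-r_t .
\end{equation}
Comparing $\sum_kx^{k-1}\hat z(\tau)^{-k}=r_\tau=\int_0^\tau e^{sA}1\,\rmd s$ with \eqref{eq:Dk} shows that $x^{k-1}=\cD_k(A)1$.
Hence $e^{TA}x^{k-1}=\cD_k(\partial_T)\partial_Tr_T$.

We insert this in \eqref{eq:threeplanar}, using $r_T[x,y]=r_T(x)r_T(y)$, $Q'''=2$, and $\psi_1'=(k_1-1)x^{k_1-2}$ at $S=0$.
The theorem then follows from
\begin{equation}\label{eq:rrr}
\rho(r_Sr_Tr_U)=w(S,T,U).
\end{equation}
The left-hand side of \eqref{eq:rrr} is the second divided difference of $W$ at $\hat z(S),\hat z(T),\hat z(U)$.
Write $\theta_1,\theta_2,\theta_3$ for the corresponding values of $\theta$.
Using $\hat z(S)-\hat z(T)=(\theta_2-\theta_1)(1-R\theta_1\theta_2)/(\theta_1\theta_2)$ and \eqref{eq:Wtheta}, one finds
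\[
\rho(r_Sr_Tr_U)=\frac{R\,\theta_1\theta_2\theta_3\,\big[2\alpha-R(\theta_1+\theta_2+\theta_3)+R^2\theta_1\theta_2\theta_3\big]}{(1-R\theta_1\theta_2)(1-R\theta_2\theta_3)(1-R\theta_3\theta_1)}.
\]
By the addition formulas, the square bracket equals $\Sigma^2(\cC'+\alpha\cC)(S+T+U)/(\cC(S)\cC(T)\cC(U))$.
The last identity in \eqref{eq:theta} then gives \eqref{eq:rrr}.
\end{proof}

The case $\bk=(3,3,3)$ is the purely cubic three-point function asked for in \cite{AB}.
The cases $(1,1,1)$ and $(2,2,2)$ reproduce \cite[Theorem 3]{AB}, whose even and odd parts are $(1+w)^2$ and $w^2$.

\section{Four-point function}\label{sec:four}

\subsection{General expression}
Let $D$ be any pseudometric on four points.
Label the points so that $D_{13}+D_{24}$ is the largest of the three sums of opposite distances.
With indices modulo $4$, define the non-negative numbers
\begin{equation}
\begin{gathered}
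T_i:=\tfrac12(D_{i-1,i}+D_{i,i+1}-D_{i-1,i+1}),\\
\xi:=\tfrac12(D_{13}+D_{24}-D_{14}-D_{23}),\qquad \eta:=\tfrac12(D_{13}+D_{24}-D_{12}-D_{34}).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:four}
Let $X_i=O_{k_i}^{T_i}$ and $\Phi_{ij}=\Phi^{(k_i,k_j)}(D_{ij})$. For all vertex weights and in every genus,
\begin{equation}\label{eq:four}
\hbar^2\Phi^{\bk}(D)=\Big\langle X_1(0)X_2(\xi)\;e^{\eta\cK}\big[X_3(\xi)X_4(0)\big]\Big\rangle-\Phi_{12}\Phi_{34}-\Phi_{13}\Phi_{24}-\Phi_{14}\Phi_{23}.
\end{equation}
Here $\cK$ is the operator \eqref{eq:K} on the segment $[0,\xi]$, and the expectation is given by \eqref{eq:line}.
\end{theorem}
\begin{proof}
Take the rectangle $[0,\xi]\times[0,\eta]$ with the $\ell^1$ metric.
Attach segments of lengths $T_1,T_2,T_3,T_4$ at its corners $(0,0)$, $(\xi,0)$, $(\xi,\eta)$, $(0,\eta)$.
Substitution shows that their tips are at distances $D_{ij}$.
Apply Theorem \ref{thm:main} to each of the four segments, and then once more with $\Omega=\tree=[0,\xi]$.
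This shows that the first term in \eqref{eq:four} is the expectation of the product of the $O_{k_i}$ placed at the tips.
They are centred, so subtracting the three pairings gives the cumulant of Lemma \ref{lem:cumulant}.
\end{proof}

As a check, take $k_i=1$ and $T_i=0$.
The coefficient of $q_4$ in $\Phi^{\bk}$ given by \eqref{eq:four} is
\[
6g\,e^{-2\xi-2\eta}(1+2\xi+2\eta+2\xi\eta).
\]
This agrees with direct integration over the edge lengths of the six stars with four leaves.

\subsection{Tree-like configurations}
We now consider cubic planar maps with four univalent marked vertices.
We will see that the event
\begin{equation}\label{eq:event}
d_{13}+d_{24}=d_{14}+d_{23}
\end{equation}
has positive measure, and that on it the distances almost surely take the form
\begin{equation}\label{eq:H}
d_{12}=T_1+T_2,\qquad d_{34}=T_3+T_4,\qquad d_{ij}=T_i+\xi+T_j\quad(i\leq2<j)
\end{equation}
with $T_i,\xi>0$.
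These are the distances between the leaves of a tree $\tree$ with a central edge $\xi$ and four arms $T_i$.

\begin{theorem}\label{thm:tree}
On the event \eqref{eq:event}, the measure $\nu^{(1,1,1,1)}$ of cubic planar maps gives $(T_1,\ldots,T_4,\xi)$ the density
\begin{equation}\label{eq:tree}
4\,\partial_{T_1}\partial_{T_2}\partial_{T_3}\partial_{T_4}\left[\,\Psi\cdot\partial_\xi\int_0^\xi\big(1+2w(T_1,T_2,s)\big)\big(1+2w(T_3,T_4,\xi-s)\big)\,\rmd s\right],
\end{equation}
where
\begin{equation}\label{eq:Psi}
\Psi:=\frac{w(T_1,T_2,T_3+\xi)-w(T_1,T_2,T_4+\xi)}{\hat z(T_4)-\hat z(T_3)}.
\end{equation}
\end{theorem}

The proof cuts the map along its geodesics, so we first compute the weight of the pieces.
For a closed path $c:[0,\ell]\to\tree$ of unit speed, let
\begin{equation}\label{eq:face}
\mathcal A(c):=e^{-\ell/2}\sum_{m\geq0}\int_{0<s_1<\cdots<s_m<\ell}\big\langle\hbar\tr M(c(s_1))\cdots M(c(s_m))\big\rangle\Big|_{\hbar=0}\,\rmd s_1\cdots\rmd s_m .
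\end{equation}
This sums over the cubic planar fillings of a disk with legs on its boundary.
A filling has weight $g$ per face, times the probability that any two legs are at least as far apart as their images in $\tree$.

\begin{lemma}\label{lem:face}
If $c$ is the contour of a tripod with arms $t_1,t_2,t_3$, then $\mathcal A(c)=\rho(\varphi_{t_1}\varphi_{t_2}\varphi_{t_3})$.
If $c$ is the contour of a tree with a central edge $\xi$ and arms $t_1,t_2$ and $t_3,t_4$ at its two ends, then
\[
\mathcal A(c)=\rho\big(\varphi_{t_1}\varphi_{t_2}\,e^{\xi A}(\varphi_{t_3}\varphi_{t_4})\big).
\]
\end{lemma}
\begin{proof}
The sum in \eqref{eq:face} is the trace of the ordered exponential of $M-\frac12$ along $c$.
Parametrize a pendant edge by the distance $t$ from its base.
Let $E_t$ and $E_t^*$ be the ordered exponentials going out to $t$ and coming back.
For a product $B$ of matrices located on the rest of the tree, put
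\[
\Theta_\psi(t):=\big\langle\hbar\tr\big(B\,E_t\,\psi(M(t))\,E_t^*\big)\big\rangle\big|_{\hbar=0}.
\]
Increase $t$ by $\epsilon$.
By Theorem \ref{thm:main}, the terms with no insertion in $(t,t+\epsilon)$ replace $\psi(M)$ by $e^{-\epsilon}e^{\epsilon\cL}\psi(M)$, where $\cL$ acts on each entry.
The terms with one insertion replace it by $2\epsilon M\psi(M)$, up to $o(\epsilon)$, and the others are $O(\epsilon^2)$.
So $\partial_t$ replaces $\psi(M)$ by $(\cL-1+2M)\psi(M)$, which is $\nabla\cL\tr f(M)$ when $f'=\psi$.
Lemma \ref{lem:planar} and factorization give $\partial_t\Theta_\psi=\Theta_{A\psi}$, and hence $\Theta_\psi(t)=\Theta_{e^{tA}\psi}(0)$.
Both formulas follow by removing the pendant edges one at a time, starting from $\psi=1$ at the leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
We first describe the union of the six geodesics $\gamma_{ij}$.
Almost surely the edge lengths are rationally independent.
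Geodesics between vertices are then unique, and two geodesics from the same vertex do not meet again once they have separated.
Moreover, \eqref{eq:event} forces the identity $\gamma_{13}-\gamma_{14}=\gamma_{23}-\gamma_{24}$ between the indicator functions of the edge sets.
The positive part of the left-hand side is the path to $v_3$ from the vertex $u'$ where $\gamma_{13}$ and $\gamma_{14}$ separate.
So $\gamma_{23}$ and $\gamma_{24}$ separate at $u'$ as well.
The geodesics from $v_1$ and $v_2$ to $u'$ merge at a vertex $u$, and $u\neq u'$ because no vertex has degree four.
These four geodesics thus share the \emph{bridge} $[u,u']$, and \eqref{eq:H} holds with $\xi\geq d(u,u')>0$.

If $\gamma_{12}$ avoids $u$, it leaves $[v_1,u]$ at a vertex $u_1$ and later joins $[v_2,u]$ at a vertex $u_2$.
Then $u_1,u_2,u$ are the corners of a simple cycle with geodesic sides.
We call it a triangle, and write the lengths of $[u_1,u_2]$, $[u_1,u]$, $[u_2,u]$ as $s_1+s_2$, $s_1+s$, $s_2+s$, with $s_1,s_2,s>0$.
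If $\gamma_{12}$ passes through $u$, there is no triangle and we put $s_1=s_2=s=0$.
Define $s_3,s_4,s'$ in the same way at $u'$.

Send each $\gamma_{ij}$ isometrically onto the corresponding path of $\tree$.
Applying the inequality \eqref{eq:rigid} twice shows that this projection does not increase distances.
In particular it is well defined, and the parts at the two ends of the bridge are disjoint, because their images are.
The union of the geodesics is therefore a network made of at most two disjoint triangles, a bridge of length $\xi-s-s'$, and four tails of lengths $T_i-s_i$.

Conversely, take a weighted map containing such a network.
Suppose that every path outside the network between two of its vertices is at least as long as the distance between their images in $\tree$.
By the triangle inequality, the six paths of the network are then the geodesics.
So this condition is both necessary and sufficient, and it concerns each face of the network separately.
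A segment of the network of length $\ell$ has weight $e^{-\ell}\rmd\ell$, times Lebesgue measure for the positions of the vertices on it.
Each of these vertices sends its third edge to the left or to the right.
Sharing $e^{-\ell}$ equally between the two sides, we see that a face of the network contributes $\mathcal A(c)$, where $c$ is the image of its contour in $\tree$.

We now sum over the embeddings of the network.
Its cycles are disjoint, so every choice of cyclic orders at its trivalent vertices is planar.
An end without a triangle has two embeddings.
An end with a triangle has eight: there are two orientations, and each of the two tails lies either in the \emph{outer} face, which contains the bridge, or inside the triangle.
Passing from the sides of a triangle to $(s_1,s_2,s)$ gives a Jacobian $2$.
The contour of the outer face projects onto that of a tree with central edge $\xi$ and arms $t_i$.
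The contour of the inside of the triangle at $u$ projects onto that of a tripod with arms $t_1',t_2',s$, and similarly at $u'$.
Here $(t_i,t_i')$ is $(T_i,s_i)$ or $(s_i,T_i)$, according to the position of the $i$-th tail.

By Lemma \ref{lem:face} the weight is linear in $\varphi_{t_i}\otimes\varphi_{t_i'}$, and by \eqref{eq:r}
\[
\int_0^{T_i}\big(\varphi_{T_i}\otimes\varphi_{s_i}+\varphi_{s_i}\otimes\varphi_{T_i}\big)\,\rmd s_i=\partial_{T_i}\big(r_{T_i}\otimes r_{T_i}\big).
\]
Using \eqref{eq:rrr}, the density is therefore $\partial_{T_1}\partial_{T_2}\partial_{T_3}\partial_{T_4}$ applied to
\[
\rho\big(r_{T_1}r_{T_2}e^{\xi A}(r_{T_3}r_{T_4})\big)\iint\limits_{\substack{s,s'\geq0\\ s+s'<\xi}}\big(2\delta(s)+4\partial_sw(T_1,T_2,s)\big)\big(2\delta(s')+4\partial_{s'}w(T_3,T_4,s')\big)\,\rmd s\,\rmd s'.
\]
Since $w$ vanishes when its last argument does, the double integral is four times the $\xi$-derivative in \eqref{eq:tree}.
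Finally, $r_{T_3}r_{T_4}=(r_{T_3}-r_{T_4})/(\hat z(T_4)-\hat z(T_3))$, so the first factor equals $\Psi$ by \eqref{eq:r} and \eqref{eq:rrr}.
\end{proof}

\section{Large graph limits}\label{sec:large}

Let $g^*=1/(12\sqrt3)$.
The density \eqref{eq:tree} has non-negative coefficients in $g$ and is analytic for $0\leq g<g^*$.
By Pringsheim's theorem it is valid numerically in this range.

\begin{corollary}\label{cor:quarter}
For cubic planar maps with four univalent marked vertices, the measure of the event that the six distances form a tree metric is
\begin{equation}\label{eq:mass}
\frac{3R(\alpha+\Sigma)^2}{16\,\Sigma^6}=\Big(\frac{\alpha+\Sigma}{2\alpha}\Big)^2\times\text{total mass}.
\end{equation}
Conditionally on having $F$ faces, the probability of this event tends to $1/4$ as $F\to\infty$.
\end{corollary}
\begin{proof}
Up to a null set, the event is the disjoint union of \eqref{eq:event} and its two relabellings.
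The factor $\Psi$ vanishes if some $T_i$ does, so integrating \eqref{eq:tree} over the $T_i$ amounts to letting them tend to infinity in the square bracket.
From \eqref{eq:zhat}, \eqref{eq:w} and \eqref{eq:Psi},
\[
w(\infty,\infty,s)=\frac{\alpha-\Sigma}{2\Sigma}\big(1-e^{-2\Sigma s}\big),\qquad \Psi\to\frac{R}{8\Sigma^3}e^{-2\Sigma\xi}.
\]
The Laplace transform of $1+2w(\infty,\infty,s)$ at $2\Sigma$ is $(\alpha+\Sigma)/(4\Sigma^2)$.
The measure of \eqref{eq:event} is thus
\[
4\cdot\frac{R}{8\Sigma^3}\cdot2\Sigma\cdot\Big(\frac{\alpha+\Sigma}{4\Sigma^2}\Big)^2=\frac{R(\alpha+\Sigma)^2}{16\,\Sigma^6}.
\]
By Theorem \ref{thm:cubicthree}, the total mass with three univalent marked vertices is $R/(2\Sigma^2)$.
Such a map has $3F$ edges, and a fourth marked vertex can be attached on either side of any of them.
The total mass with four marked vertices is therefore $6g\,\partial_g(R/2\Sigma^2)=3R\alpha^2/(4\Sigma^6)$, which proves \eqref{eq:mass}.

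The cubic equation for $\alpha$ has a double root only at $g=\pm g^*$, and our branch is the simple root at $-g^*$.
So $\alpha$ is analytic on $\mathbb C\setminus[g^*,\infty)$.
There $\Sigma^2=-1/(2\partial_g\alpha)$ does not vanish, so $\Sigma$ is analytic too.
As $g\to g^*$ one has $\alpha\to1/\sqrt{12}$ and $\Sigma^4\sim(1-g/g^*)/24$.
Both generating functions in \eqref{eq:mass} are thus asymptotic to multiples of $(1-g/g^*)^{-3/2}$, in the ratio $1/4$.
The transfer theorem \cite[Chapter VI]{FS} gives the same limit for the ratio of their coefficients.
\end{proof}

The series \eqref{eq:mass} begins with $12g+360g^2$, and the total mass with $12g+384g^2$.
The difference can be checked by hand.
With two faces, the metric fails to be that of a tree only if all four marked vertices are attached directly to the cycle and no arc between them exceeds half of its length.
There are $48$ such maps, and the condition on the arcs has probability $1/2$.

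The density itself has a scaling limit.
Measure lengths in units of $1/\Sigma$ and let $g\to g^*$.
Then $\Sigma w/\alpha$ converges, together with its derivatives, to
\[
\omega(S,T,U):=\frac{\sinh S\,\sinh T\,\sinh U\,\sinh(S+T+U)}{\sinh(S+T)\sinh(T+U)\sinh(U+S)}.
\]
After division by the total mass, \eqref{eq:tree} converges to
\[
\frac{64}{3}\,\partial_{T_1}\partial_{T_2}\partial_{T_3}\partial_{T_4}\left[\frac{\omega(T_1,T_2,T_3+\xi)-\omega(T_1,T_2,T_4+\xi)}{\sinh^{-2}T_4-\sinh^{-2}T_3}\;\partial_\xi\!\int_0^\xi\!\omega(T_1,T_2,s)\,\omega(T_3,T_4,\xi-s)\,\rmd s\right],
\]
whose integral is $1/12$.

\section{Discussion}

Theorem \ref{thm:main} determines the joint law of the distances between up to four marked vertices, for any genus, vertex weights and marked degrees.
Three questions remain open.

First, we have no closed form for \eqref{eq:four} when $\xi$ and $\eta$ are both positive, even for cubic planar maps.
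The operator $\cK$ produces ordered products of matrices at different points of the segment, and we do not know how to reduce them to functions of one variable as in Lemma \ref{lem:planar}.

Second, a generic metric on five or more points is not a sum of two tree metrics.
Going further would seem to require a version of Lemma \ref{lem:deriv}(b) without \eqref{eq:gate}, for geodesics whose image in $\Omega$ is not forced.

Third, in view of \cite{CLG} we expect that four uniform points of the Brownian map span a tree metric with probability exactly $1/4$.
This does not follow from Corollary \ref{cor:quarter} and convergence in law alone.
One would also have to show that no further mass accumulates near the tree metrics, and we have not done so.

\end{document}
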